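\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fF}{\mathfrak{F}}

\numberwithin{equation}{section}

\begin{document}

\title[The asymptotic stability theorem]{A short proof of the asymptotic stability theorem for Fourier-Mukai transforms}
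\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 or abelian surface, $Y$ a two-dimensional fine moduli space of stable sheaves on $X$, and $\cE$ a universal family. The Fourier-Mukai transform
\begin{equation}
\Phi:\bD(X)\to\bD(Y),\qquad
\Phi(E)=\mathbf{R}p_{Y*}(\cE\otimes^{\mathbf L}p_X^*E),
\end{equation}
is an equivalence of bounded derived categories \cite{Br1}. In \cite{Y1}, Yoshioka found stable sheaves with unstable transforms. He then proved that stability is preserved once the degree exceeds an explicit bound, provided that the rank is $1$ or $2$ \cite[Thm.~4.16]{Y1} or that $\NS(X)\cong\ZZ$ \cite[Thm.~4.18]{Y1}. This note gives a short proof of this asymptotic stability theorem, including the bounds and the isomorphisms of moduli stacks (Theorem \ref{thm:main}, Corollary \ref{cor:main}).

The proof works for every positive rank and every Picard number. That generality is not new: it was reached in \cite{Y2} and extended to perverse coherent sheaves in \cite[Prop.~3.7.2]{Y3}. The argument of \cite{Y1} starts with weak index theorems, for which locally free and non-locally free kernels are treated separately. It also uses the irreducibility of moduli spaces. Minamide, Yanagida and Yoshioka \cite{MYY} recast the subject by constructing Bridgeland stability conditions, following them under $\Phi$, and comparing them with twisted stability under three numerical conditions. For recent results on a general member of the moduli space, obtained by studying walls, see \cite{Y4}.

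In section \ref{sect:asymptotic}, we express stability on $X$ and on $Y$ by two lexicographically ordered weights $(-u,b)$ and $(b,u)$, built from the same two additive functions. A single estimate excludes the quadrant $u>0$, $b\geq0$. Both directions of the theorem follow from it, and so does the fact that the transform is a sheaf. We need no Bridgeland stability conditions, no Harder-Narasimhan filtrations of complexes, no separate index theorem, no case distinction on $\cE$, and no information on the moduli spaces being compared. The resulting numerical hypothesis is weaker than that of \cite{Y1}, and in \ref{subsect:special} we show that it is optimal in a special case.

Several ingredients have a history. Equivalences of tilted categories such as Lemma \ref{lem:tilt} are due to Huybrechts \cite{H} and Yoshioka \cite{Y2}, \cite{Y3}. We prove the one we need by adapting Bridgeland's argument with skyscraper sheaves \cite[Lem.~10.1]{Br2}. Lemma \ref{lem:key} sharpens \cite[Lem.~4.4, 4.5]{Y1} and starts from the same inequality. Cutting a subobject in a tilted category into stable sheaves is the method of \cite[Prop.~14.2]{Br2} and of \cite[sect.~2]{MYY}, which is the closest earlier work. Expressing stability by an additive weight goes back to King \cite{K}.

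\section{Preliminaries}\label{sect:pre}

We write $v(E)=\ch(E)\sqrt{\td_X}$ for the Mukai vector and $\varrho_X$ for the class of a point. The Mukai pairing satisfies $\langle v(E),v(E')\rangle=-\chi(E,E')$. Put $\epsilon=0$ if $X$ is abelian and $\epsilon=1$ if $X$ is a K3 surface. Let $H$ be an ample divisor with $(H^2)=2n$. The group $\QQ^2$ is always ordered lexicographically.

For $G\in K(X)$ of positive rank, put $\deg_G(E)=(c_1(G^\vee\otimes E),H)$ and $\chi_G(E)=\chi(G^\vee\otimes E)$. If $\rk E>0$, put
\begin{equation}
p(E):=\frac{1}{\rk E}\bigl(\deg_G(E),\chi_G(E)\bigr)\in\QQ^2 .
\end{equation}
By Riemann-Roch, a torsion free sheaf $E$ is $G$-twisted semi-stable (resp.\ stable) if and only if $p(E')\leq p(E)$ (resp.\ $p(E')<p(E)$) for all $0\neq E'\subsetneq E$. The corresponding moduli stacks are denoted by $\cM_H^G(v)^{ss}$ and $\cM_H^G(v)^{s}$.

Refining the Harder-Narasimhan filtration of a torsion free sheaf, we get twisted stable sheaves $S_1,\dots,S_k$ with $p(S_1)\geq\dots\geq p(S_k)$, which we call its \emph{stable factors}. The first is a subsheaf and the last is a quotient. Every twisted stable sheaf $S$ satisfies $\langle v(S)^2\rangle\geq-2\epsilon$. On a K3 surface this follows from simplicity and Serre duality, and on an abelian surface it is Bogomolov's inequality.

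Our setting is that of \cite[sect.~2]{Y1}. Thus $v_0=r_0+\xi_0+a_0\varrho_X$ is primitive and isotropic with $r_0>0$, the divisor $H$ is general for $v_0$, and $Y=M_H(v_0)$ carries a universal family $\cE$. The functor $\Phi$ induces an isometry of Mukai lattices with $\Phi(v_0^\vee)=\varrho_Y$ and $\Phi(\varrho_X)=w_0=r_0+\widetilde\xi_0+\widetilde a_0\varrho_Y$. On the orthogonal complements of these classes it defines an isometry $L\mapsto\widehat L$ from $\NS(X)_\QQ$ to $\NS(Y)_\QQ$, so that a Mukai vector and its image take the form
\begin{equation}\label{eq:v}
\begin{split}
v&=\frac{r}{r_0}v_0^\vee+a\varrho_X+\Bigl(L-\frac{(L,\xi_0)}{r_0}\varrho_X\Bigr),
\qquad L=dH+D,\quad (D,H)=0,\\
\Phi(v)&=\frac{r}{r_0}\varrho_Y+aw_0-\Bigl(\widehat L+\frac{(\widehat L,\widetilde\xi_0)}{r_0}\varrho_Y\Bigr).
\end{split}
\end{equation}
Here $r=\rk v$ is the number $r_0l$ of \cite{Y1}. We put
\begin{equation}\label{eq:s}
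s:=\frac{\langle v^2\rangle-(D^2)}{2}=nd^2-ra .
\end{equation}

The surface $Y$ is polarized by the ample class $\widehat H$. We keep the two standing hypotheses of \cite{Y1}:
\begin{itemize}
\item[(\#1)] $\widehat H$ is general for $w_0$. That is, in a $\mu$-semi-stable sheaf of class $w_0$, any subsheaf of the same slope has the same $c_1/\rk$.
\item[(\#2)] For every $x\in X$, the sheaf $\cE_x:=\cE_{|\{x\}\times Y}$, of class $w_0$, is $\widehat H$-stable.
\end{itemize}
We have $\Phi(\CC_x)=\cE_x$. Indeed, $\cE$ has a locally free resolution of length one, so $\cH^{-1}(\Phi(\CC_x))$ is torsion free, and its rank is zero. In particular the $\cE_x$ are pairwise non-isomorphic.

Take $G_1\in K(X)$ and $G_2\in K(Y)$ with $v(G_1)=v_0^\vee$ and $v(G_2)=w_0$. From now on, \emph{(semi-)stable} means torsion free and $G_1$-twisted (semi-)stable on $(X,H)$, or torsion free and $G_2$-twisted (semi-)stable on $(Y,\widehat H)$. The twist does not affect the comparison of two sheaves with different slopes, or with the same $c_1/\rk$. Hence (\#1,2) imply that $\cE_x$ is stable in this sense, with $p(\cE_x)=0$.

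For $E\in\bD(X)$, let $r(E),d(E),a(E)$ be the coefficients of $v(E)$ in \eqref{eq:v}. \emph{We attach the same three numbers to $F=\Phi(E)$.} Then \eqref{eq:v} gives
\begin{equation}\label{eq:dict}
\begin{split}
(\rk E,\ \deg_{G_1}E,\ \chi_{G_1}E)&=(r(E),\ 2nr_0\,d(E),\ r_0\,a(E)),\\
(\rk F,\ \deg_{G_2}F,\ \chi_{G_2}F)&=(r_0\,a(F),\ -2nr_0\,d(F),\ r(F)).
\end{split}
\end{equation}
Since $(D^2)\leq0$ by the Hodge index theorem, \eqref{eq:s} shows that a stable sheaf $S$ on either surface satisfies
\begin{equation}\label{eq:bog}
r(S)\,a(S)\leq n\,d(S)^2+\epsilon .
\end{equation}

Finally we recall two formal facts. If $(\fT,\fF)$ is a torsion pair in $\Coh(X)$, then the complexes with $\cH^{-1}\in\fF$, $\cH^0\in\fT$ and no other cohomology form the heart of a bounded $t$-structure, called the \emph{tilt} at $(\fT,\fF)$ \cite{HRS}. Conversely, if all objects in the heart of a bounded $t$-structure have cohomology only in degrees $-1$ and $0$, then that heart is the tilt at some torsion pair \cite[Lem.~1.1.2]{P}.

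\section{Asymptotic results}\label{sect:asymptotic}

\subsection{Basic lemmas}

We define torsion pairs $(\fT_X,\fF_X)$ in $\Coh(X)$ and $(\fT_Y,\fF_Y)$ in $\Coh(Y)$ by listing the sheaves that generate them under extensions:
\[
\begin{array}{ll}
\fT_X:\ \text{torsion sheaves, stable sheaves with } d>0;\quad &
\fF_X:\ \text{stable sheaves with } d\leq0;\\[2pt]
\fT_Y:\ \text{torsion sheaves, stable sheaves with } p>0; &
\fF_Y:\ \text{stable sheaves with } p\leq0.
\end{array}
\]
Let $\fB\subset\bD(Y)$ be the heart formed by the complexes with $\cH^0\in\fF_Y$, $\cH^1\in\fT_Y$ and no other cohomology. Put $\fA:=\Phi^{-1}(\fB)$. The pair $(\deg_{G_2},\chi_{G_2})$ is $\leq0$ on $\fF_Y$ and $\geq0$ on $\fT_Y$, so it is $\leq0$ on $\fB$. By \eqref{eq:dict}, every object $M$ of $\fA$ or $\fB$ therefore satisfies
\begin{equation}\label{eq:pos}
d(M)\geq0,\qquad\text{and}\qquad d(M)>0\ \text{ if }\ r(M)>0 .
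\end{equation}

\begin{lem}\label{lem:tilt}
$\fA$ is the tilt of $\Coh(X)$ at $(\fT_X,\fF_X)$.
\end{lem}

\begin{proof}
Since $\cE_x\in\fF_Y$, we have $\CC_x\in\fA$. So for $A\in\fA$, the group
\[
\Hom(A,\CC_x[i])\cong\Hom(\CC_x,A[2-i])^\vee
\]
vanishes unless $0\leq i\leq2$. For $i=2$ it is dual to $\Hom(\cE_x,\cH^0(\Phi(A)))$, which vanishes unless $\cE_x$ is one of the finitely many stable factors of $\cH^0(\Phi(A))\in\fF_Y$. Thus the minimal free resolution of $A$ at $x$ lies in degrees $[-2,0]$ for all $x$, and in degrees $[-1,0]$ for general $x$. The sheaf $\cH^{-2}(A)$ is then torsion free and generically zero, hence zero. So $\fA$ is the tilt at some torsion pair $(\fT,\fF)$.

By \eqref{eq:pos}, every quotient of positive rank of a sheaf in $\fT$ has $d>0$. Hence $\fT\subset\fT_X$. A subsheaf $K$ of a sheaf in $\fF$ has $K[1]\in\fA$, so $d(K)\leq0$ and $K\not\cong\CC_x$. Hence the sheaves in $\fF$ are torsion free and $\fF\subset\fF_X$. As both are torsion pairs, the two inclusions are equalities.
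\end{proof}

Now fix a Mukai vector $v$ as in \eqref{eq:v} with $r,d,a>0$. For an object $M$ of $\bD(X)$ or $\bD(Y)$, put
\[
t(M):=d(M)/d,\qquad u(M):=r(M)-t(M)r,\qquad b(M):=a(M)-t(M)a,
\]
and define two weights
\begin{equation}
\theta_X(M):=(-u(M),\,b(M)),\qquad \theta_Y(M):=(b(M),\,u(M)).
\end{equation}
They are additive, they vanish on the classes $v$ and $\Phi(v)$, and one vanishes exactly when the other does.

Let $M\neq0$ be a torsion free sheaf. On $X$, the number $-u(M)$ has the sign of $d(M)/r(M)-d/r$, and if it is zero then $b(M)$ has the sign of $a(M)/r(M)-a/r$. On $Y$, the number $b(M)$ has the sign of $d/a-d(M)/a(M)$, and if it is zero then $u(M)$ has the sign of $r(M)/a(M)-r/a$. Together with \eqref{eq:dict}, this gives the following.
\begin{itemize}
\item[(W$_X$)] On $X$, the weight $\theta_X$ has the sign of $p(M)-p(v)$ on a torsion free sheaf $M\neq0$, and is positive on non-zero torsion sheaves. In particular $\theta_X<0$ on $\fF_X\setminus\{0\}$.
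\item[(W$_Y$)] On $Y$, the weight $\theta_Y$ has the sign of $p(M)-p(\Phi(v))$ on a torsion free sheaf $M\neq0$, and is positive on non-zero torsion sheaves. In particular $\theta_Y>0$ on $\fT_Y\setminus\{0\}$.
\end{itemize}

Let $\delta\geq2$ be an integer such that $\delta\,t(M)\in\ZZ$ for all $M$, and put $s_+:=\max\{s,0\}$. Our numerical hypothesis is
\begin{equation}\label{eq:star}
a>(\delta-1)s_++\epsilon\,\frac{r\delta^2}{\delta-1}.
\end{equation}

\begin{lem}\label{lem:key}
Assume \eqref{eq:star}. Let $S$ be a stable sheaf in $\fT_X$ or in $\fF_Y$ with $d(S)\leq d$. Then $\theta_X(S)\leq0$ implies $\theta_Y(S)\leq0$, and $\theta_Y(S)\geq0$ implies $\theta_X(S)\geq0$.
\end{lem}

\begin{proof}
Write $t,u,b$ for the values at $S$. If either implication fails, then $\theta_X(S)<0<\theta_Y(S)$, which means that $u>0$ and $b\geq0$. Since $S$ lies in $\fA$ or $\fB$, \eqref{eq:pos} gives first $r(S)=u+tr>0$ and then $0<t\leq1$. By \eqref{eq:bog} and \eqref{eq:s},
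\[
(u+tr)\,ta\leq r(S)a(S)\leq t^2(ra+s)+\epsilon,
\qquad\text{hence}\qquad
a\leq\frac tu\,s+\frac{\epsilon}{tu}.
\]
Both $\delta t$ and $\delta u$ are positive integers. If $t<1$, then $t/u\leq\delta t\leq\delta-1$. If $t=1$, then $u$ is an integer and $t/u\leq1\leq\delta-1$. Moreover the positive integers $\delta u$ and $\delta tr$ have sum $\delta\,r(S)\geq\delta$, so their product is at least $\delta-1$. Thus $1/(tu)\leq r\delta^2/(\delta-1)$. These two bounds contradict \eqref{eq:star}.
\end{proof}

\subsection{Asymptotic stability theorem}

\begin{thm}\label{thm:main}
Assume $(\#1,2)$, and let $v$ be a Mukai vector with $r,d>0$ satisfying \eqref{eq:star}. An object $E\in\bD(X)$ with $v(E)=v$ is a semi-stable (resp.\ stable) sheaf if and only if $\Phi(E)$ is a semi-stable (resp.\ stable) sheaf. Moreover $\Phi$ gives isomorphisms
\[
\cM_H^{G_1}(v)^{ss}\cong\cM_{\widehat H}^{G_2}(\Phi(v))^{ss},\qquad
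\cM_H^{G_1}(v)^{s}\cong\cM_{\widehat H}^{G_2}(\Phi(v))^{s}.
\]
\end{thm}

\begin{proof}
Note that $a>0$ by \eqref{eq:star}. Put $F:=\Phi(E)$.

(I) Suppose that $E$ is a semi-stable sheaf. Then $E\in\fT_X\subset\fA$. We claim that
\begin{equation}\label{eq:I}
\theta_Y(E')\leq0\quad\text{for every subobject $E'$ of $E$ in $\fA$,}
\end{equation}
with strict inequality if $E$ is stable and $E'\neq0,E$.

Let $E'\neq0$, and let $E''$ be the quotient in $\fA$. By Lemma \ref{lem:tilt} and the cohomology sequence, $E'$ is a sheaf in $\fT_X$, and there is an exact sequence of sheaves
\[
0\to K\to E'\to E,\qquad K=\cH^{-1}(E'')\in\fF_X .
\]
So $E'$ is torsion free. Each subsheaf of $E'$ is an extension of a subsheaf of $E$ by a subsheaf of $K$, and so has $\theta_X\leq0$ by (W$_X$). This applies to the first stable factor of $E'$, and therefore all its stable factors $S_i$ have $\theta_X(S_i)\leq0$. They lie in $\fT_X$, and \eqref{eq:pos} gives $d(S_i)\leq d(E')\leq d$. By Lemma \ref{lem:key} we get $\theta_Y(S_i)\leq0$, and summing proves \eqref{eq:I}. If $E$ is stable and $E'\neq E$, then either $K\neq0$ or $E'$ is a proper subsheaf of $E$. In both cases $\theta_X(E')<0$, so $\theta_Y(E')\neq0$. The claim follows.

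We apply \eqref{eq:I} to subobjects of $F$ in $\fB$. The subobject $\cH^0(F)$ gives
\[
\theta_Y(\cH^1(F))=\theta_Y(\cH^0(F))\leq0,
\]
so $\cH^1(F)=0$ by (W$_Y$). Thus $F$ is a sheaf in $\fF_Y$. Its first stable factor $F_1$ is a subobject in $\fB$, because $F_1$ and $F/F_1$ lie in $\fF_Y$. Hence $p(F_1)\leq p(F)$, and $F$ is semi-stable. If $E$ is stable, the strict inequality forces $F_1=F$.

(II) Suppose that $F$ is a semi-stable sheaf. Then $F\in\fF_Y\subset\fB$. We claim that
\begin{equation}\label{eq:II}
\theta_X(F'')\geq0\quad\text{for every quotient $F''$ of $F$ in $\fB$,}
\end{equation}
with strict inequality if $F$ is stable and $F''\neq0,F$.

Let $F''\neq0$, and let $F'$ be the kernel in $\fB$. By the cohomology sequence, $F''$ is a sheaf in $\fF_Y$, and there is an exact sequence of sheaves
\[
F\to F''\to T\to0,\qquad T=\cH^1(F')\in\fT_Y .
\]
Each quotient sheaf of $F''$ is an extension of a quotient of $T$ by a quotient of $F$, and so has $\theta_Y\geq0$ by (W$_Y$). This applies to the last stable factor of $F''$, and therefore all its stable factors $S_i$ have $\theta_Y(S_i)\geq0$. They lie in $\fF_Y$, and \eqref{eq:pos} gives $d(S_i)\leq d(F'')\leq d$. By Lemma \ref{lem:key} we get $\theta_X(S_i)\geq0$, and summing proves \eqref{eq:II}. If $F$ is stable and $F''\neq F$, then either $T\neq0$ or $F''$ is a proper quotient sheaf of $F$. In both cases $\theta_Y(F'')>0$, so $\theta_X(F'')\neq0$. The claim follows.

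By additivity, $\theta_X\leq0$ on all subobjects of $E$ in $\fA$. The subobject $\cH^{-1}(E)[1]$ gives $\theta_X(\cH^{-1}(E))\geq0$, so $\cH^{-1}(E)=0$ by Lemma \ref{lem:tilt} and (W$_X$). Thus $E$ is a sheaf in $\fT_X$, and any subsheaf of $E$ that lies in $\fT_X$ is a subobject in $\fA$. Taking the torsion subsheaf, we see from (W$_X$) that $E$ is torsion free. Taking the first stable factor $E_1$, we get $p(E_1)\leq p(E)$, so $E$ is semi-stable. If $F$ is stable, the strict inequality forces $E_1=E$.

(III) Let $U$ be a scheme of finite type over $\CC$. The kernels of $\Phi$ and $\Phi^{-1}$ define mutually inverse transforms relative to $U$, compatible with derived base change. A bounded complex of coherent sheaves on $X\times U$ or $Y\times U$ whose derived restriction to every closed fibre over $U$ is a sheaf is itself a $U$-flat sheaf \cite[Lem.~4.3]{Br1}. By (I) and (II), the relative transforms therefore exchange flat families of semi-stable (resp.\ stable) sheaves of classes $v$ and $\Phi(v)$. This gives the isomorphisms of stacks.
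\end{proof}

\begin{cor}\label{cor:main}
Assume $(\#1,2)$. The conclusions of Theorem \ref{thm:main} hold for every Mukai vector $v$ with $r>0$ and
\begin{equation}\label{eq:N}
d>\max\Bigl\{4r_0r^2+\frac1{2n},\ 2r_0r\bigl(\langle v^2\rangle-(D^2)\bigr)\Bigr\}.
\end{equation}
\end{cor}

\begin{proof}
Take $\delta:=\deg_{G_1}(v)=2nr_0d$, so that $\delta\,t(M)=\deg_{G_1}(M)\in\ZZ$ for $M\in\bD(X)$. By \eqref{eq:N}, we have $\delta-1>8nr_0^2r^2$ and $d>4r_0rs_+$. Hence $\delta\geq2$ and
\[
\frac{nd^2}{2r}=\frac{\delta^2}{8nr_0^2r}>\frac{r\delta^2}{\delta-1},
\qquad
\frac{nd^2}{2r}=\frac{\delta d}{4r_0r}>\delta s_+ .
\]
Since $a=(nd^2-s)/r\geq nd^2/r-s_+$, adding these inequalities gives \eqref{eq:star}.
\end{proof}

With $r=r_0l$, the hypotheses of \cite[Thm.~4.16]{Y1} and \cite[Thm.~4.18]{Y1} are, respectively,
\begin{align*}
r\in\{1,2\},&\qquad d/r>\max\{4r_0r+1,\ 2r_0(\langle v^2\rangle-(D^2)+r^2/2)\};\\
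\NS(X)=\ZZ H,&\qquad d/r>\max\{4r_0r+1,\ 2r_0\langle v^2\rangle\}.
\end{align*}
In the second case $D=0$ and both surfaces have Picard number one, so twisted (semi-)stability is ordinary Gieseker (semi-)stability. Each hypothesis implies \eqref{eq:N}. Both theorems are therefore contained in Corollary \ref{cor:main}.

\subsection{A special case}\label{subsect:special}

Suppose that $\NS(X)=\ZZ H$. Let $\cE$ be the Poincar\'e bundle if $X$ is abelian, and the ideal sheaf of the diagonal if $X$ is a K3 surface. Then $v=r+dH+a\varrho_X$ with $d\in\ZZ$. We assume $d\geq2$ and take $\delta=d$.

On an abelian surface, \eqref{eq:star} becomes $a>(d-1)s_+$. This holds whenever $nd>rs$, which is the bound found in \cite[Thm.~4.20]{Y1} for the dualized transform.

For $r=1$ and $s\geq0$, on either kind of surface, \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:rank1}
s<nd-\frac{\epsilon d}{d-1}.
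\end{equation}
This bound is optimal. Suppose that $a>0$ and that \eqref{eq:rank1} fails. Choose a subscheme $Z$ of length $s+\epsilon$ on a curve in $|H|$. Then $E=I_Z(dH)$ is stable of class $v$, and $M=\mathcal O_X((d-1)H)$ is a subobject of $E$ in $\fA$ with
\[
u(M)=\frac1d>0,\qquad b(M)=\frac{d-1}{d}(s-nd)+\epsilon\geq0 .
\]
Thus $\Phi(E)$ has a quotient in $\fB$ with $\theta_Y<0$. In part (II) of the proof above we saw, without using \eqref{eq:star}, that a semi-stable sheaf of class $\Phi(v)$ has no such quotient. Hence $\Phi(E)$ is not a semi-stable sheaf.

\end{document}
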